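\documentclass[]{article}

\title{\bf A short answer to M. Newman's question on isomorphic subgroups of solvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{latexsym,amssymb}
\begin{document}

\maketitle

\begin{abstract}
We give a short proof that, in a finite solvable group, every subgroup isomorphic to a maximal subgroup is maximal. The question is due to Moshe Newman. Glauberman and Robinson restricted the structure of a counterexample, and B. Zhang has recently shown that there is none.

\medskip
The proof here treats all primes alike and assumes only textbook facts. It needs neither the $ZJ$-theorem, nor Stellmacher's analogue for the prime $2$, nor Glauberman's theorem on failure of factorization.
\end{abstract}

\section{Introduction}

This note concerns Moshe Newman's question whether a subgroup $K$ of a finite solvable group $G$ must be maximal if it is isomorphic to a maximal subgroup $H$. Isaacs and Robinson [3] showed that it must when $H$ has a Sylow tower or Abelian Sylow $2$-subgroups. Using the characteristic subgroups of Glauberman and Stellmacher, Glauberman and Robinson [2] obtained strong restrictions on a counterexample, among them that $[G:H]$ is a power of $2$ or of $3$. More cases were treated in [5]. B. Zhang [7] then answered the question affirmatively in general. His proof applies Glauberman's theorem [1] to obtain a direct product of copies of ${\rm SL}(2,2)$ or ${\rm SL}(2,3)$ in a quotient of $G$, and compares the orbits of $H$ and $K$ on the factors.

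\medskip
We give a simpler proof of Zhang's theorem, and so of the main results of [2]. The new step is to find, in a minimal counterexample, a subgroup $B$ which is invariant under an isomorphism from $H$ to $K$, and for which all unrefinable chains of subgroups from $B$ to $G$ have the same length. Then $H$ and $K$ lie at the same height above $B$, so $K$ is maximal. This requires only a weak form of the theorem of [1], which we prove directly (Lemma 3 and Corollary 4).

\medskip
Several ingredients are borrowed, though we include their proofs. Factoring out invariant normal subgroups, Lemma 2, and the reduction in Step 1 below come from [3] (see also [2]). The use of the Thompson subgroup and the module $V$ in this problem, and the argument of Step 3, are in [7]. The first half of the proof of Lemma 3 follows the usual approach to Glauberman's theorem (compare Section 9.3 of [4]), and the inequality in the proof of Corollary 4 is the familiar one behind Thompson's factorizations (see [6] and Section 9.2 of [4]).

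\section{Notation, Background, and Preliminary Lemmas}

All groups are finite, and maps are written on the right. We write $\ell(X)$ for the length of a chief series of $X$. A chain of subgroups $Y_{0} < Y_{1} < \cdots < Y_{n}$ has length $n$, and is \emph{unrefinable} if each $Y_{i-1}$ is maximal in $Y_{i}$. If $q$ is a prime and $Q$ is a $q$-group, then $J(Q)$ is the subgroup generated by the elementary Abelian subgroups of $Q$ of largest order.

\medskip
The Fitting subgroup $F(X)$ centralizes every chief factor of $X$. If $X$ is solvable, then $C_{X}(F(X)) \leq F(X)$, and maximal subgroups of $X$ have prime power index. We also assume three standard facts on coprime action (Chapter 8 of [4]), in which $R$ is a $q^{\prime}$-group.

\begin{enumerate}
\item[(I)] If an elementary Abelian $q$-group $A \neq 1$ acts on $R$, then $R$ is generated by the subgroups $C_{R}(A_{0})$ with $[A:A_{0}] = q$.
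\item[(II)] (Thompson's $P \times Q$ lemma.) If $A$ and $V$ are $q$-groups, $A \times R$ acts on $V$, and $R$ centralizes $C_{V}(A)$, then $R$ centralizes $V$.
\item[(III)] If $R$ acts on an Abelian $q$-group $V$, then $V = C_{V}(R) \times [V,R]$.
\end{enumerate}

We will use the solvable case of Baer's criterion: if $X$ is solvable, $t \in X$, and $\langle t,t^{x} \rangle$ is a $q$-group for every $x \in X$, then $t \in O_{q}(X)$. To see this, we may assume that $O_{q}(X) = 1$, so that $F(X)$ is a $q^{\prime}$-group. For $x \in F(X)$, the commutator $[t,x]$ is then both a $q$-element and a $q^{\prime}$-element. Thus $t \in C_{X}(F(X)) \leq F(X)$, and $t = 1$.

\medskip
The first two lemmas are well known.

\medskip
\noindent {\bf Lemma 1:} \emph{Let $R$ be a nilpotent normal subgroup of a group $X$, and let $Y \leq X$.}

\smallskip
\emph{(a) If $Y$ is maximal in $X$, then $R \cap Y \lhd X$.}

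\smallskip
\emph{(b) If $X = RY$, then every unrefinable chain from $Y$ to $X$ has length $\ell(X) - \ell(Y)$.}

\medskip
\noindent {\bf Proof:} (a) This is clear if $R \leq Y$. Otherwise $N_{R}(R \cap Y) > R \cap Y$, so that $N_{X}(R \cap Y)$ properly contains $Y$.

\medskip
(b) For any chain $Y = Y_{0} < \cdots < Y_{n} = X$ we have $Y_{i} = (R \cap Y_{i})Y_{i-1}$. It is therefore enough to prove that $\ell(Y) = \ell(X) - 1$ when $Y$ is maximal. In that case $R/(R \cap Y)$ is a chief factor of $X$, by (a) and the maximality of $Y$. Above it, we have $X/R \cong Y/(R \cap Y)$. The chief factors of $X$ below it are centralized by $R$, so they are chief factors of $Y$. The result follows.

\medskip
\noindent {\bf Lemma 2:} \emph{If $Y \leq X$ and $[X:Y]$ is a power of a prime $p$, then $O_{p}(Y) = Y \cap O_{p}(X)$.}

\medskip
\noindent {\bf Proof:} Take a Sylow $p$-subgroup $S$ of $X$ containing $O_{p}(Y)$. Since $X = SY$, every Sylow $p$-subgroup of $X$ has the form $S^{y}$ with $y \in Y$, and so contains $O_{p}(Y)$. Hence $O_{p}(Y) \leq Y \cap O_{p}(X)$. The other inclusion is clear.

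\medskip
Let $V$ be a finite vector space over ${\rm GF}(q)$, where $q$ is a prime. A \emph{transvection} is an element $t \in {\rm GL}(V)$ of order $q$ such that $C_{V}(t)$ is a hyperplane. Its \emph{centre} $[V,t]$ is a one-dimensional subspace of $C_{V}(t)$. For transvections $s$ and $t$, we note that
\begin{equation}
\mbox{if $[V,t] \leq C_{V}(s)$, then $\langle s,t \rangle$ is a $q$-group,}
\end{equation}
because $s$ and $t$ both act trivially on each factor of the series
$$0 \leq [V,t] \leq [V,t] + [V,s] \leq V.$$

\medskip
\noindent {\bf Lemma 3:} \emph{Let $X$ be a solvable subgroup of ${\rm GL}(V)$ with $O_{q}(X) = 1$, and let $F = F(X)$. If $A$ is an elementary Abelian $q$-subgroup of $X$ with $[V:C_{V}(A)] \leq |A|$, then $AF/F \leq O_{q}(X/F)$.}

\medskip
\noindent {\bf Proof:} Since $F$ is a $q^{\prime}$-group and $C_{X}(F) \leq F$, no non-identity $q$-element of $X$ centralizes $F$.

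\medskip
We first show, by induction on $|A|$, that $A$ is generated by transvections. This is clear if $|A| \leq q$, so let $|A| > q$ and choose $1 \neq a \in A$. By (I), there is a subgroup $A_{0}$ of index $q$ in $A$ such that $a$ does not centralize $R = C_{F}(A_{0})$. In particular, $a \notin A_{0}$. Both $R$ and $a$ act on $C_{V}(A_{0})$. If $a$ acted trivially there, then so would the non-trivial subgroup $[R,a]$ of $R$, contrary to (II). Hence $C_{V}(A_{0}) > C_{V}(A)$, and so $[V:C_{V}(A_{0})] \leq |A_{0}|$. By induction, $A_{0}$ is generated by transvections. Repeating the argument with a non-identity element of $A_{0}$ in place of $a$ gives a different subgroup $A_{1}$ of index $q$ which is generated by transvections. As $A = A_{0}A_{1}$, the claim follows.

\medskip
It remains to prove that $tF \in O_{q}(X/F)$ for each transvection $t \in X$. Choose $x \in F$ with $[t,x] \neq 1$. Then $u = t^{x}$ is a transvection in the coset $tF$, and $\langle t,u \rangle$ is not a $q$-group, since it contains $[t,x] \in F$. Let $w$ span the centre of $u$. By (1), $t$ does not fix $w$, so $v = wt - w$ spans the centre of $t$, and $v,w$ are linearly independent. The transvections $t$ and $u^{t^{i}}$, for $0 \leq i < q$, all lie in $tF$. Their centres are $\langle v \rangle$ and the $\langle w + iv \rangle$, which are all the one-dimensional subspaces of $\langle v,w \rangle$.

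\medskip
Now let $s$ be any conjugate of $t$ in $X$. The hyperplane $C_{V}(s)$ meets $\langle v,w \rangle$ non-trivially, so it contains the centre of some transvection $t^{\prime} \in tF$. By (1), $\langle s,t^{\prime} \rangle$ is a $q$-group, and hence so is its image $\langle sF,tF \rangle$ in $X/F$. Baer's criterion gives $tF \in O_{q}(X/F)$.

\medskip
\noindent {\bf Corollary 4:} \emph{Let $Q$ be a Sylow $q$-subgroup of a solvable group $G$. Set
$$Z = \Omega_{1}(Z(Q)) \cap O_{q}(G), \quad V = \langle Z^{G} \rangle, \quad C = C_{G}(V), \quad N = N_{G}(J(Q)),$$
and let $E/C = F(G/C)$. Then:}

\smallskip
\emph{(a) $Y = (Y \cap E)(Y \cap N)$ whenever $Q \leq Y \leq G$. In particular, $G = EN$.}

\smallskip
\emph{(b) $CN = \langle C_{G}(Z),N \rangle$.}

\medskip
\noindent {\bf Proof:} Since $Z \leq \Omega_{1}(Z(O_{q}(G)))$, we see that $V$ is an elementary Abelian subgroup of $O_{q}(G)$, and that $C_{V}(Q) = Z$. The group $O_{q}(G/C)$ lies in $QC/C$, so it centralizes $Z$. Being normal, it centralizes every conjugate of $Z$. Hence $O_{q}(G/C) = 1$, and $E/C$ is a $q^{\prime}$-group.

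\medskip
(a) Let $D/E = O_{q}(G/E)$ and $T = Q \cap D$, so that $D = ET$. Let $A$ be an elementary Abelian subgroup of $Q$ of largest order. Then $VC_{A}(V)$ is also an elementary Abelian subgroup of $Q$, and $V \cap A \leq C_{V}(A)$, so
$$|A| \geq |VC_{A}(V)| \geq [V:C_{V}(A)]\,|C_{A}(V)|.$$
Thus Lemma 3 applies to the subgroup $AC/C$ of $G/C$, and gives $A \leq T$. It follows that $J(T) = J(Q)$, and so $N_{G}(T) \leq N$. Now $T$ is a Sylow $q$-subgroup of the normal subgroup $Y \cap D = (Y \cap E)T$ of $Y$. By the Frattini argument, $Y = (Y \cap E)N_{Y}(T)$, which proves (a).

\medskip
(b) Let $R = C_{E}(Z)/C$, a $Q$-invariant $q^{\prime}$-group. Then $[V,R]$ is $Q$-invariant. As $C_{V}(Q) = Z \leq C_{V}(R)$, we see from (III) that $Q$ fixes no non-identity element of the $q$-group $[V,R]$. Hence $[V,R] = 1$, that is, $C_{E}(Z) = C$. Taking $Y = C_{G}(Z)$ in (a), we obtain $C \leq C_{G}(Z) \leq CN$, and (b) follows.

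\section{Statement and Proof of Theorem A, and a consequence}

\noindent {\bf Theorem A:} \emph{If $H$ is a maximal subgroup of a finite solvable group $G$, then every subgroup $K$ of $G$ isomorphic to $H$ is maximal in $G$.}

\medskip
\noindent {\bf Proof:} Take a counterexample with $|G|$ minimal, and let $\phi: H \to K$ be an isomorphism. The index $[G:H] = [G:K]$ is a power of a prime $p$. However $K$ and $\phi$ are chosen,
\begin{equation}
\mbox{if $M \lhd G$, $M \leq H$ and $M\phi = M$, then $M = 1$,}
\end{equation}
since $(G/M,H/M,K/M)$ is again a counterexample.

\medskip
\noindent {\bf Step 1:} \emph{$O_{p}(G) = 1$.}

\smallskip
Let $R = O_{p}(G)$. By Lemma 2, $(R \cap H)\phi = R \cap K$, so $|RH| = |RK|$. If $R \not\leq H$, then $G = RH = RK$. By Lemma 1(b), an unrefinable chain from $K$ to $G$ then has length $\ell(G) - \ell(K) = \ell(G) - \ell(H) = 1$, a contradiction. Hence $R \leq H$ and $R\phi = R$, and (2) gives $R = 1$.

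\medskip
Thus $F(G)$ is a normal $p^{\prime}$-subgroup of $G$, and so lies in $H \cap K$. Choose a prime $q$ with $O_{q}(G) \neq 1$, and a Sylow $q$-subgroup $Q$ of $H$. Since $q \neq p$, both $Q$ and $Q\phi$ are Sylow $q$-subgroups of $G$. After replacing $K$ by a conjugate and changing $\phi$ accordingly, we have $Q\phi = Q$, and hence $J(Q)\phi = J(Q)$. Define $Z,V,C,N$ and $E$ as in Corollary 4. Note that $Z$ and $J(Q)$ are non-trivial.

\medskip
\noindent {\bf Step 2:} \emph{$Z\phi = Z$.}

\smallskip
Since $Z \leq O_{q}(H)$, we have $Z\phi \leq \Omega_{1}(Z(Q)) \cap O_{q}(K)$. As $O_{q}(K) \leq Q$, it follows that $Z\phi$ is central in $F(K)$, which contains $F(G)$. Hence $Z\phi \leq C_{G}(F(G)) \leq F(G)$, and so $Z\phi \leq \Omega_{1}(Z(Q)) \cap O_{q}(G) = Z$.

\medskip
\noindent {\bf Step 3:} \emph{$C \leq H$.}

\smallskip
Otherwise $G = CH$, so that $V = \langle Z^{H} \rangle$ and $V\phi = \langle Z^{K} \rangle \leq V$. This contradicts (2).

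\medskip
\noindent {\bf Step 4:} \emph{$N \leq H$.}

\smallskip
Suppose not. By Lemma 1(a), applied in $G/C$, the subgroup $M = H \cap E$ is normal in $G$. By Corollary 4(a), we have $H \leq MN$, so $MN = G$ by the maximality of $H$. Thus $N$ maps onto $G/M$, and the inverse image $N \cap H$ of $H/M$ is a maximal subgroup of $N$ of index $[G:H]$.

\medskip
Since $J(Q)\phi = J(Q)$, we have $(N \cap H)\phi = N \cap K$, and also $N < G$ by (2). By the minimality of $|G|$, the subgroup $N \cap K$ is maximal in $N$. Its index in $N$ is $[G:K]$, so $G = KN$. Now if $K \leq Y \leq G$, then $Y = K(Y \cap N)$, where $Y \cap N$ is $N \cap K$ or $N$. Hence $Y$ is $K$ or $G$, and $K$ is maximal, a contradiction.

\medskip
\noindent {\bf Step 5:} \emph{The final contradiction.}

\smallskip
Let $B = CN$, which lies in $H$ by Steps 3 and 4. By Corollary 4(b), $B$ is generated by $C_{G}(Z)$ and $N_{G}(J(Q))$. Since $Z$ and $J(Q)$ are $\phi$-invariant, $\phi$ maps each of these two subgroups into itself. Hence $B\phi = B$. Also $G = EB$ and $C \leq B$, so Lemma 1(b), applied in $G/C$, shows that all unrefinable chains from $B$ to $G$ have the same length.

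\medskip
Take an unrefinable chain from $B$ to $H$, of length $n \geq 0$. Adjoining $G$ gives an unrefinable chain of length $n+1$. But the image under $\phi$ of the original chain is an unrefinable chain of length $n$ from $B$ to $K$. As $K$ is a proper subgroup which is not maximal, this extends to an unrefinable chain from $B$ to $G$ of length at least $n+2$. This contradiction proves Theorem A.

\medskip
In particular, we recover Theorem A of [2].

\medskip
\noindent {\bf Corollary B:} \emph{Let $H \cong K$ be subgroups of a finite solvable group $G$, where $H$ is maximal, of index a power of the prime $p$. If $K$ is not maximal, then $p \leq 3$, the groups $G$, $H$ and $K$ have the same largest normal $q^{\prime}$-subgroup $O$ for $q = 5-p$, and $H/O \cong K/O$, with $H/O$ maximal and $K/O$ not maximal in $G/O$.}

\medskip
\noindent {\bf Proof:} By Theorem A, $K$ is always maximal.

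\medskip
Theorem B and Corollaries C and D of [2] also describe a hypothetical counterexample to Theorem A, so they follow in the same way.

\medskip
\begin{center}
{\bf References}
\end{center}

\medskip
\noindent [1] Glauberman, G., \emph{Failure of factorization in $p$-solvable groups}, Quart. J. Math. Oxford Ser. (2) {\bf 24} (1973) 71--77.

\medskip
\noindent [2] Glauberman, G. \& Robinson, G.R., \emph{More on a question of M. Newman on isomorphic subgroups of solvable groups}, J. Algebra {\bf 532} (2019) 1--7.

\medskip
\noindent [3] Isaacs, I.M. \& Robinson, G.R., \emph{Isomorphic subgroups of solvable groups}, Proc. Amer. Math. Soc. {\bf 143} (2015) 3371--3376.

\medskip
\noindent [4] Kurzweil, H. \& Stellmacher, B., \emph{The Theory of Finite Groups: An Introduction}, Universitext, Springer, New York, 2004.

\medskip
\noindent [5] Liu, H., Xu, X. \& Zhang, J., \emph{Some results on a question of M. Newman on isomorphic subgroups of solvable groups}, arXiv:2004.10494.

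\medskip
\noindent [6] Thompson, J.G., \emph{Factorizations of $p$-solvable groups}, Pacific J. Math. {\bf 16} (1966) 371--372.

\medskip
\noindent [7] Zhang, B., \emph{Isomorphic subgroups and maximality in finite solvable groups}, arXiv:2612.50931.

\end{document}
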